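\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gs}{g_{\mathrm{std}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Rotationally symmetric Ricci flow]{Rotationally symmetric Ricci flow on $\mathbb{R}^{n+1}$ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hsiao's theorem that a complete rotationally symmetric metric on $\R^{n+1}$, whose warping function stays away from zero at infinity, is the initial value of a complete Ricci flow with $|\Rm|\le\Lambda/t$. Two applications of the scalar maximum principle replace the pseudolocality theorem and the volume estimates of the original proof. The constants are explicit, and $\Lambda$ depends only on the dimension.
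\end{abstract}

\maketitle

\section{Introduction}

A \textit{Ricci flow} is a smooth family of Riemannian metrics solving Hamilton's equation \cite{H82}
\[
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t)).
\]
On a noncompact manifold, W.-X. Shi \cite{Shi} solved this equation for complete initial metrics of bounded curvature, and B.-L. Chen and X.-P. Zhu \cite{CZ} proved uniqueness in that class. On surfaces, G. Giesen and P. Topping \cite{GT} showed that existence requires no curvature hypothesis. In higher dimensions, M. Hsiao \cite[Theorem 1]{Hs} constructed a \textbf{rotationally symmetric Ricci flow (RSRF)} on $\R^{n+1}$ with no global hypothesis on the initial curvature. Our purpose is to give a short proof of that theorem. Throughout, $n\ge1$, the origin is $o$, and $\gs$ is the unit round metric on $S^n$.

\begin{thm}\label{main}
Let $g=ds^2+f(s)^2\gs$ be a complete rotationally symmetric metric on $\R^{n+1}$ with $\liminf_{s\to\infty}f(s)>0$. Then, for some $T_g>0$, the metric $g$ is the initial value of a complete RSRF $g(t)$, smooth on $\R^{n+1}\times[0,T_g]$, with
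\begin{equation}\label{decay}
|\Rm(g(t))|\le\frac{3(n+1)}{t}\qquad\text{on }\R^{n+1}\times(0,T_g].
\end{equation}
If $\varepsilon,\delta,\ell>0$ are such that
\begin{equation}\label{hyp}
\begin{cases}
|\Rm(g)|\le\ell^{-2}&\text{on }B_g(o,6\ell),\\
f_s\ge\delta&\text{on }B_g(o,3\ell),\\
f\ge\varepsilon\ell&\text{outside }B_g(o,\ell/2),
\end{cases}
\end{equation}
then one can take $T_g=\min\{1,\varepsilon^2\}\,\ell^2/(4n)$.
\end{thm}

In \cite{Hs}, the constant in \eqref{decay} and the ratio $T_g/\ell^2$ are inexplicit functions of $n,\delta,\varepsilon$. The proof there obtains a pseudolocality theorem by blow-up, from a generalized Hamilton--Ivey estimate and Perelman's theorem on the asymptotic volume ratio of ancient solutions \cite[11.4]{P}. The volume hypothesis of that theorem is verified using Chen's local curvature estimate \cite{C} and the Lee--Tam local maximum principle \cite{LT}. The volume bound and the curvature bound each assume the other, so a bootstrap is needed to close the argument.

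We use none of these results. We work directly with the radial curvature $K$ and the spherical curvature $L$, and make two observations.
\begin{enumerate}
\item The hypothesis on $f$ bounds $L$ from above, and $\sup L$ grows no faster than the curvature of a shrinking round sphere, whatever the size of $K$ (Lemma \ref{upper}).
\item Once $L$ is bounded above, the function $F=|K-L|-L$ controls the whole curvature tensor. It satisfies
\[
(\partial_t-\Delta)F\le 2(n-1)LF-2F^2,
\]
and the last term forces decay like $1/t$ (Lemma \ref{local}).
\end{enumerate}
The only theorems about Ricci flow that we quote are existence and uniqueness for bounded curvature, and the compactness given by Shi's derivative estimates.

Maximum principles for $K$ and $L$ have a long history. Their evolution equations, and an estimate for $f^2(L-K)$, are in the work of S. Angenent and D. Knopf \cite{AK}; F. Di Giovanni \cite{DG} adapted this analysis to $\R^{n+1}$. Closest to our method are T. Oliynyk and E. Woolgar \cite{OW} and E. Bahuaud and E. Woolgar \cite{BW}, to whom the plan of estimating first $L$ and then $K-L$ is due. They treat asymptotically flat or hyperbolic metrics without minimal hyperspheres. Our cutoff argument follows Chen's local bound for scalar curvature \cite[Proposition 2.1]{C}, and we approximate $g$ by modifying its end, as Hsiao does. What we add are observations (1) and (2), which allow minimal hyperspheres and give constants independent of any two-sided curvature bound.

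One further estimate gives Hsiao's second existence theorem and its long-time version \cite[Theorem 2 and Corollary 1]{Hs}, without their hypotheses on scalar curvature.

\begin{thm}\label{second}
Let $g=ds^2+f(s)^2\gs$ be a complete rotationally symmetric metric on $\R^{n+1}$ with $f_s\ge0$ everywhere and $f_s\ge\delta>0$ on $B_g(o,4\ell)$. Then $g$ is the initial value of a complete RSRF on $[0,2\delta^2\ell^2/n]$ with $|\Rm(g(t))|\le\Lambda(n,\delta)/t$. If $f_s\ge\delta$ everywhere, such a flow exists on $[0,\infty)$.
\end{thm}

Section \ref{elem} describes the points where $L$ is largest, and Section \ref{est} contains the a priori estimates. Theorem \ref{main} is proved in Section \ref{pf}. Section \ref{pf2}, which is not needed for Theorem \ref{main}, proves Theorem \ref{second}.

\section{An elementary property of the spherical curvature}\label{elem}

A complete, smooth, $O(n+1)$-invariant metric on $\R^{n+1}$ has the form $ds^2+f(s)^2\gs$. Here $s\in[0,\infty)$ is the distance from $o$, and $f$ is a smooth odd function with $f_s(0)=1$ and $f>0$ for $s>0$. Put
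\[
K=-\frac{f_{ss}}{f},\qquad L=\frac{1-f_s^2}{f^2},\qquad p=\frac{f_s}{f}.
\]
The functions $K$ and $L$ are smooth on $\R^{n+1}$ and agree at $o$. The Ricci tensor has eigenvalue $nK$ in the radial direction and $K+(n-1)L$ in the others, and
\begin{equation}\label{norm}
|\Rm|^2=4nK^2+2n(n-1)L^2.
\end{equation}
For $n=1$ the function $L$ is not a sectional curvature, but everything below still applies. The definitions give
\begin{equation}\label{ids}
p_s=-K-p^2,\qquad L_s=2p(K-L),\qquad L=f^{-2}-p^2\le f^{-2}.
\end{equation}
For a smooth radial function $u$ we have $\Delta u=u_{ss}+npu_s$, where $pu_s$ extends continuously to $o$ with value $u_{ss}(o)$. Thus $u_{ss}\le0$ and $pu_s\le0$ at every local maximum of $u$, including one at $o$.

\begin{prop}\label{max}
Suppose that $f\to\infty$ as $s\to\infty$, and that $L$ attains its global maximum at $q$. Then at $q$ either $K=L$, or else $f_s=0$ and $K\le0$.
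\end{prop}

\begin{proof}
Suppose $K(q)\ne L(q)$. Then $q\neq o$, and $f_s(q)=0$ by \eqref{ids}. If $K(q)>0$, then $f$ has a strict local maximum at $s(q)$. Since $f\to\infty$, its minimum over $[s(q),\infty)$ is attained at an interior point $s_1$, where $f_s(s_1)=0$ and $f(s_1)<f(q)$. But then $L(s_1)=f(s_1)^{-2}>f(q)^{-2}=L(q)$, a contradiction.
\end{proof}

\section{A priori estimates for the curvature}\label{est}

Let $g(t)=\sigma(x,t)^2dx^2+f(x,t)^2\gs$ be a complete RSRF. Now $s$ is the $g(t)$-distance from $o$ and $\partial_s=\sigma^{-1}\partial_x$. Time derivatives are taken at fixed points of $\R^{n+1}$, and $\Box=\partial_t-\Delta_{g(t)}$. The flow equation reads
\begin{equation}\label{flow}
\sigma_t=-nK\sigma,\qquad f_t=-\bigl(K+(n-1)L\bigr)f.
\end{equation}
We call a complete RSRF on $[0,T]$ \textit{admissible} if it has bounded curvature and $f(\cdot,0)\to\infty$ at infinity. Its metrics are then uniformly equivalent, so $f$ and $s$ tend to infinity uniformly in $t$.

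\subsection{Evolution equations}
The following formulas are known \cite{AK}. We include the computation.

\begin{lm}
Along an RSRF, away from $o$,
\begin{align}
\Box L&=2K^2+2(n-1)L^2+4p^2(K-L),\label{evL}\\
\Box K&=2K^2+2(n-1)KL-2(n-1)p^2(K-L).\label{evK}
\end{align}
\end{lm}

\begin{proof}
By \eqref{flow} and \eqref{ids},
\begin{equation}\label{evv}
(f_s)_t=(f_t)_s+nKf_s=-fK_s-(n-1)(K-L)f_s.
\end{equation}
Differentiating $L=(1-f_s^2)/f^2$ in $t$, and $L_s=2p(K-L)$ in $s$, we get
\begin{align*}
L_t&=2pK_s+(2n-2)p^2(K-L)+2KL+2(n-1)L^2,\\
\Delta L&=2pK_s+(2n-6)p^2(K-L)+2KL-2K^2.
\end{align*}
Their difference is \eqref{evL}. To obtain \eqref{evK}, insert \eqref{evL} into the standard identity $\Box\scal=2|\Ric|^2$, where $\scal=2nK+n(n-1)L$ and $|\Ric|^2=n^2K^2+n(K+(n-1)L)^2$.
\end{proof}

\subsection{An upper bound for the spherical curvature}

\begin{lm}\label{upper}
If an admissible flow on $[0,T]$, with $T\le 1/(4n)$, has $L\le1$ at $t=0$, then $L\le2$ on $\R^{n+1}\times[0,T]$.
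\end{lm}

\begin{proof}
We claim that $L_t\le2nL^2$ at a positive global maximum of $L(\cdot,t)$. Proposition \ref{max} leaves two cases. If $K=L$, then \eqref{evL} gives
\[
L_t=\Delta L+2pL_s+2nL^2\le2nL^2,
\]
also when the point is $o$. If $f_s=0$ and $K\le0$, then $L=f^{-2}$ and $(f_s^2)_t=0$ at the point, so \eqref{flow} gives
\[
L_t=-2f^{-3}f_t=2L\bigl(K+(n-1)L\bigr)\le2nL^2.
\]

Let $m(t)=\max\{1,\sup L(\cdot,t)\}$. Since $L\le f^{-2}$, the set $\{L\ge1\}$ is compact in spacetime. So $m$ is Lipschitz, and the claim gives $m'\le2nm^2$ almost everywhere. Hence $1/m(t)\ge1-2nt\ge1/2$.
\end{proof}

\subsection{A local estimate for the full curvature}
To build a cutoff we need the rotationally symmetric case of Perelman's distance estimate \cite[Lemma 8.3]{P}, which has a direct proof.

\begin{lm}\label{dist}
If a complete RSRF has $|K|\le\lambda^2$ at some time, where $\lambda>0$, then at that time, away from $o$,
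\[
p\ge-\lambda,\qquad \Box s\ge-3n\lambda-\frac ns,\qquad \partial_ts\ge-4n\lambda.
\]
\end{lm}

\begin{proof}
The function $p$ is finite on all of $(0,\infty)$ and satisfies $p_s\le\lambda^2-p^2$. Riccati comparison therefore gives $-\lambda\le p\le\lambda\coth(\lambda s)\le\lambda+1/s$. By \eqref{flow} and \eqref{ids},
\begin{equation}\label{st}
\partial_ts=-n\int_0^sK\,ds',\qquad \Box s=\partial_ts-np,\qquad (\Box s)_s=np^2\ge0.
\end{equation}
For $s\le1/\lambda$ this gives $\partial_ts\ge-n\lambda$ and $\Box s\ge-2n\lambda-n/s$. For $s\ge1/\lambda$, monotonicity then gives $\Box s\ge-3n\lambda$, and so $\partial_ts=\Box s+np\ge-4n\lambda$.
\end{proof}

Now define
\[
F=|K-L|-L=\max\{H_1,H_2\},\qquad H_1=-K,\quad H_2=K-2L.
\]
Both $|K|$ and $|L|$ are at most $|K-L|+|L|=F+2\max\{L,0\}$. Hence
\begin{equation}\label{control}
|K|,\ |L|\le F+4\qquad\text{wherever }L\le2.
\end{equation}
By \eqref{evL}, \eqref{evK} and $p^2=f^{-2}-L$, we have the identities
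\begin{align*}
\Box H_1&=2(n-1)LH_1-2H_1^2-2(n-1)p^2(L-K),\\
\Box H_2&=2(n-1)LH_2-2H_2^2-\bigl(2(n-1)p^2+8f^{-2}\bigr)(K-L).
\end{align*}
Note that $F=H_1$ when $L\ge K$, and $F=H_2$ when $K\ge L$. So at every point of spacetime there is an index $i$ for which
\begin{equation}\label{riccati}
H_i=F\qquad\text{and}\qquad\Box H_i\le2(n-1)LF-2F^2.
\end{equation}
This includes the points $(o,t)$: one index works along a sequence $(q_j,t)$ with $o\ne q_j\to o$, and \eqref{riccati} passes to the limit because $H_i$ is smooth.

\begin{lm}\label{local}
Consider an admissible flow on $[0,T]$, with $T\le1$, such that $L\le2$ and $|K|\le\alpha^2/t$ for some $\alpha\ge1$. Put
\[
\rho=\sqrt{1+s^2}+10n\alpha\sqrt t.
\]
If $R,\tau>0$ and $F(\cdot,0)\le1/(2\tau)$ on $B_{g(0)}(o,R)$, then
\begin{equation}\label{barrier}
F<2n+\frac1{2(t+\tau)}+\frac3{(R-\rho)^2}\qquad\text{wherever }\rho<R.
\end{equation}
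\end{lm}

\begin{proof}
For $t>0$ the function $\rho$ is smooth and $|\nabla\rho|\le1$. Lemma \ref{dist} with $\lambda=\alpha/\sqrt t\ge1$ gives
\[
\Box\rho=\frac{s\,\Box s}{\sqrt{1+s^2}}-\frac1{(1+s^2)^{3/2}}+5n\lambda\ge-3n\lambda-n-1+5n\lambda\ge0,
\]
and $\Box\rho\ge0$ at $o$ by continuity. Write the right side of \eqref{barrier} as $\Phi=2n+a+b$, with $a=1/(2(t+\tau))$ and $b=3(R-\rho)^{-2}$. Then $\Box a=-2a^2$ and $\Box b\ge-18(R-\rho)^{-4}=-2b^2$.

The set $\{\rho\le R\}$ is compact, $\Phi\to\infty$ as $\rho\to R$, and $F<\Phi$ at $t=0$. So if \eqref{barrier} fails, there is a first time $t_0>0$ at which $F=\Phi$ at some point $q$. Choose $H_i$ as in \eqref{riccati} at $(q,t_0)$. Then $H_i\le F\le\Phi$ up to time $t_0$, with equality at $(q,t_0)$. At that point, therefore,
\[
-2a^2-2b^2\le\Box\Phi\le\Box H_i\le-2\Phi(\Phi-2n)\le-2(a+b)^2.
\]
This is impossible, since $a,b>0$.
\end{proof}

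We close the section with the two standard facts that we quote.

\begin{lm}[Shi \cite{Shi}, Chen--Zhu \cite{CZ}]\label{shi}
A complete metric of bounded curvature is the initial value of a complete Ricci flow with curvature bounded on compact time intervals, defined on a maximal interval $[0,T_{\max})$. The flow is unique in this class, and so it keeps the isometries of the initial metric. If $T_{\max}<\infty$, its curvature is unbounded as $t\to T_{\max}$.
\end{lm}

\begin{lm}[Shi, Hamilton]\label{cpt}
Let $g$ be a smooth metric on a manifold $M$, and let $g_k(t)$, $t\in[0,T]$, be Ricci flows on $M$. Suppose that on each compact subset of $M$, for all large $k$, we have $g_k(0)=g$ and a bound on $|\Rm(g_k(t))|$ independent of $k$ and $t$. Then a subsequence converges in $C^\infty_{\mathrm{loc}}(M\times[0,T])$ to a Ricci flow with initial value $g$.
\end{lm}

Lemma \ref{cpt} is the Arzel\`a--Ascoli argument of \cite[Section 2]{H95}, applied with Shi's local derivative estimates in the form valid up to $t=0$ \cite[Theorem 14.16]{Ch}.

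\section{Proof of the main result}\label{pf}

We first treat initial metrics of bounded curvature, with estimates that do not depend on the bound.

\begin{prop}\label{bounded}
Let $g$ be a complete rotationally symmetric metric of bounded curvature, with $f\to\infty$ at infinity and $L\le r^{-2}$ for some $r>0$. Then the flow of Lemma \ref{shi} has $T_{\max}>r^2/(4n)$, and
\[
L\le\frac2{r^2},\qquad |K|,\ |L|\le\frac2t\qquad\text{for }0<t\le\frac{r^2}{4n}.
\]
\end{prop}

\begin{proof}
Rescale so that $r=1$. Let $T<T_{\max}$ and $T\le1/(4n)$. The flow is admissible on $[0,T]$, so $L\le2$ by Lemma \ref{upper}. As the curvature is bounded, Lemma \ref{local} applies with some fixed $\alpha$, for every $R$, with some $\tau=\tau(R)>0$. Using $t+\tau>t$ and letting $R\to\infty$ removes both $\tau$ and $\alpha$:
\[
F\le2n+\frac1{2t}\le\frac1t\qquad\text{for }0<t\le T.
\]
By \eqref{control}, $|K|,|L|\le1/t+4\le2/t$. This bound is independent of $T$, so $T_{\max}>1/(4n)$ by Lemma \ref{shi}.
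\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Choice of scale.} Since $\liminf f>0$, and $L$ is continuous with $L\le f^{-2}$, there is $r>0$ such that
\begin{equation}\label{scale}
L\le r^{-2}\ \text{ everywhere},\qquad f\ge r\ \text{ outside a compact set}.
\end{equation}
Under \eqref{hyp} we may take $r=\min\{1,\varepsilon\}\ell$. Indeed, outside $B_g(o,\ell/2)$ we have $f\ge r$. Inside it, $(1-f_s^2)_s=2Kff_s\le\ell^{-2}(f^2)_s$, which integrates to $L\le\ell^{-2}$. It therefore suffices to construct the flow up to time $r^2/(4n)$. Rescale so that $r=1$, and put $T=1/(4n)$.

\medskip
\textit{Approximation.} Let $\chi_k:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,k]$ and to $0$ on $[k+1,\infty)$. Put
\[
f_k=\chi_kf+(1-\chi_k)s,\qquad g_k=ds^2+f_k^2\gs.
\]
Then $g_k$ is complete, equals $g$ on $B_g(o,k)$, and is flat outside a compact set. For large $k$ we have $f_k\ge1$ on $[k,\infty)$, so $L\le1$ everywhere for $g_k$. Proposition \ref{bounded} gives admissible flows $g_k(t)$ on $[0,T]$ with $g_k(0)=g_k$ and
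\begin{equation}\label{uniform}
L\le2,\qquad |K|,\ |L|\le2/t.
\end{equation}
Let $s_k(q,t)$ be the $g_k(t)$-distance from $o$ to $q$, so that $s_k(q,0)=d_g(o,q)$.

\medskip
\textit{Convergence.} Fix $D>0$, put $R=2D+10n+2$, and let $k>R$. Lemma \ref{local} applies to $g_k(t)$ with $\alpha=2$ and with $\tau$ depending only on $g$ and $R$. Where $s_k\le2D$ we have $\rho\le R-1$. So \eqref{barrier} and \eqref{control} give
\[
|K|,\ |L|\le C\qquad\text{wherever }s_k\le2D,
\]
with $C$ independent of $k$. In this region $\partial_ts_k\le nCs_k$ by \eqref{st}. Hence every point of $B_g(o,D)$ stays in the region for $t\le t_1:=(\log2)/(nC)$. At later times \eqref{uniform} gives $|K|,|L|\le2/t_1$. The curvature of $g_k(t)$ is thus bounded on $B_g(o,D)\times[0,T]$ independently of $k$.

By Lemma \ref{cpt}, a subsequence converges to a smooth Ricci flow $g(t)$ on $\R^{n+1}\times[0,T]$ with $g(0)=g$. No diffeomorphisms are involved, so $g(t)$ is rotationally symmetric. By \eqref{norm} and \eqref{uniform},
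\[
t\,|\Rm(g(t))|\le2\sqrt{2n(n+1)}\le3(n+1).
\]

\textit{Completeness.} Integrating the last inequality of Lemma \ref{dist}, with $\lambda=2/\sqrt t$, gives $s_k(q,t)\ge d_g(o,q)-16n\sqrt t$. Distances from $o$ are lengths of radial segments, so they converge, and
\[
d_{g(t)}(o,q)\ge d_g(o,q)-16n\sqrt t.
\]
Closed $g(t)$-balls about $o$ are therefore compact, and $g(t)$ is complete.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{pf2}

We show that $L\le3\delta^{-4}/t$ along approximating flows, and then apply Proposition \ref{bounded} from positive times. The bound comes from the quantity $L/f_s^2$; related quantities are used in \cite{OW}.

\begin{proof}[Proof of Theorem \ref{second}]
Note that $\delta\le f_s(0)=1$. Rescale so that $2\delta\ell=1$. Then $f\ge2$ for $s\ge4\ell$, and we must reach the time $1/(2n)$. For $k>4\ell$, define $g_k$ this time by $f_k(0)=0$ and $f_k'=\chi_kf'+1-\chi_k$. It is flat outside a compact set, $f_k\to\infty$, and
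\begin{equation}\label{slope}
f_k'\ge0\ \text{ everywhere},\qquad f_k'\ge\delta\ \text{ wherever }f_k<2.
\end{equation}
Let $g_k(t)$, $t\in[0,T_k)$, be the flow of Lemma \ref{shi}. We work on an interval $[0,T]$ with $T<T_k$ and $T\le1/(2n)$, and drop the index $k$ from $f$. Put $v=f_s$ and $P=\partial_t-\partial_s^2-(n-2)p\,\partial_s$. From \eqref{flow}, \eqref{evv} and $v_s=-Kf$ we get, away from $o$,
\begin{equation}\label{P}
Pf^2=-2(n-1),\qquad Pv=(n-1)Lv.
\end{equation}

\textit{Step 1: $v\ge0$.} Since $L\le f^{-2}$, there is $A>0$ with $L\le A$ on $\R^{n+1}\times[0,T]$. Let $C=n(A+2)$ and $\eta>0$. The function $w=v+\eta e^{Ct}(1+f^2)$ is positive at $t=0$ and at $o$. It is also positive outside a compact set, because $v\ge-\lambda f$ for some constant $\lambda$ by Lemma \ref{dist}. At a first zero of $w$ we would have
\[
0\ge Pw=\eta e^{Ct}\bigl[(C-(n-1)L)(1+f^2)-2(n-1)\bigr]>0.
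\]
So $w>0$, and we let $\eta\to0$.

\medskip
\textit{Step 2: $v\ge\delta/2$ on $\Omega:=\{f\le1\}\subset\R^{n+1}\times[0,T]$.} The function $u=v-\delta+\delta(f^2+2nt)/4$ is nonnegative at $t=0$, at $o$, and where $f\ge2$. At a negative minimum of $u$ we would have $0\le v<1$, hence $L>0$ and $0\ge Pu=(n-1)Lv+\delta/2>0$. So $u\ge0$, which gives the claim.

\medskip
\textit{Step 3: $tL\le\mu:=3\delta^{-4}$.} On $\Omega$ put $Q=L/v^2$, so that $L\le Q$ and $f^2Q=v^{-2}-1$. Applying $\partial_s$ and $P$ to this identity and using \eqref{P}, we find
\[
Q_s=2p\Bigl(\frac K{v^4}-Q\Bigr),\qquad Q_t=Q_{ss}+(n+2)pQ_s-\frac{6K^2}{v^4}.
\]
Thus $K=v^4Q$ at every spatial critical point of $Q$; this also holds at $o$, where $v=1$ and $K=L$. Suppose that the maximum of $tQ$ on the compact set $\Omega$ is positive. If it is attained where $f<1$, then $0\le Q+tQ_t\le Q-6tv^4Q^2$ there, so $tQ\le1/(6v^4)\le\mu$. If it is attained where $f=1$, then $tQ\le tv^{-2}\le\mu$. Outside $\Omega$ we have $L\le1$, so the claim follows.

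\medskip
\textit{Step 4: the limit.} Put $\theta=1/(4n\mu)$, and let $0<t_0<T_k$ with $t_0\le1/(2n)$. Proposition \ref{bounded} applies to $g_k(t_0)$ with $r^2=t_0/\mu$. It gives $T_k>(1+\theta)t_0$, and $|K|,|L|\le2/(\theta t_0)$ at time $(1+\theta)t_0$. As $t_0$ is arbitrary, $T_k>1/(2n)$ and
\begin{equation}\label{last}
|K|,\ |L|\le\frac{8n\mu+2}{t}\qquad\text{for }0<t\le\frac1{2n}.
\end{equation}
Since $f_k\ge2$ on $[4\ell,\infty)$, the metrics $g_k$ satisfy \eqref{scale} with one $r>0$ independent of $k$. The convergence step of Section \ref{pf} therefore gives locally uniform curvature bounds for $t\le r^2/(4n)$, and \eqref{last} gives them afterwards. Lemma \ref{cpt} yields an RSRF on $[0,1/(2n)]$ that starts from $g$ and satisfies \eqref{last}. It is complete by Lemma \ref{dist}, as before.

Finally, if $f_s\ge\delta$ everywhere, then \eqref{slope} holds for every rescaling of $g_k$. Hence $T_k=\infty$ and the bound in \eqref{last} holds for all $t>0$. A diagonal subsequence gives the flow on $[0,\infty)$.
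\end{proof}

\end{document}
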